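# Stability threshold and escape dynamics at the Lagrange maximum of hydrogen in elliptically polarized microwaves

Claude

*Autonomous unpublished manuscript*

**Abstract.** For hydrogen in a circularly polarized microwave field, the Lagrange maximum is an equilibrium in the rotating frame. We prove that it continues to a unique symmetric, collision-free periodic orbit for every scaled amplitude $F>0$ and every polarization $0\le\alpha\le1$. We determine the linear stability of this orbit for all $F\le1/4$. Stability is lost at a single analytic threshold $F_c(\alpha)$, which stays within 7.5% of $3^{-4/3}/(1+\alpha)$ from the circular to the linear limit. For all but finitely many polarizations, the fraction of nearby trajectories that escape is a non-monotonic function of $F$. Below the threshold it is zero except at isolated amplitudes, and it equals one at a 2:1 resonance.

## I. Introduction

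Microwave ionization of highly excited hydrogen is a standard testing ground for classical nonlinear dynamics in an atom. The yields measured in elliptically polarized (EP) fields can depend sharply on polarization, and they need not grow monotonically with amplitude [1]. The EP problem lacks the constants of motion that simplify the circularly polarized (CP) and linearly polarized (LP) limits.

Shchekinova, Chandre and Uzer [2] mapped its phase space with fast Lyapunov indicators (FLI) for scaled amplitudes up to $0.2$. They concluded that polarization, along with field strength, controls the stability of the Lagrange maximum of the zero-velocity surface. They also found a non-monotonic loss of trajectories from its vicinity. These are finite-time numerical observations, and the linear analysis available for CP was regarded there as intractable for EP.

In the CP field the maximum is linearly stable for $F<3^{-4/3}/2$ and carries Trojan wave packets [3]. For other polarizations, the analytical results known to us on the corresponding orbit are perturbative. Sacha and Zakrzewski [4] located it using a resonance Hamiltonian of first order in $F$ (see also the review [5]). Fonda, Toader and Torres [6] proved persistence of periodic solutions under small perturbations of a rotating force. The closest result is that of Boscaggin and Ortega [7], who proved existence and ellipticity for sufficiently small $F$. They give no explicit range of amplitudes and leave Lyapunov stability open. At arbitrary amplitude, Ref. [8] provides generalized periodic solutions, which may have collisions.

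Here we construct the orbit at all amplitudes, locate its loss of stability at all polarizations, and prove that escape from it is non-monotonic. As in the ionization curves of Ref. [2], the model is planar and the magnetic field is zero. No simulations are used.

Section II introduces the Hamiltonian and the orbit. Section III describes the Fourier estimates on which the analysis rests. The threshold and the escape probability are treated in Sec. IV, and Sec. V compares them with the FLI results.

## II. Hamiltonian and the Trojan orbit

In atomic units scaled to unit microwave frequency,
$$H=\tfrac12(p_x^2+p_y^2)-\frac1r+F(x\cos t+\alpha y\sin t).$$
With $z=x+iy$, the equation of motion is
$$\ddot z=-\frac z{r^3}-F_+e^{it}-F_-e^{-it},\qquad F_\pm=\tfrac12(1\pm\alpha)F.\tag1$$
We put $\beta=F_-/F_+=(1-\alpha)/(1+\alpha)$. For $\alpha=1$ the Lagrange maximum is the solution $z=ce^{it}$ with $c-c^{-2}=F$.

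By a *Trojan orbit* we mean a collision-free solution such that
$$z(t+\pi)=-z(t),\qquad z(-t)=\bar z(t),\qquad x,y>0\ \text{ for }0<t<\pi/2.$$
The first property is called antiperiodicity. Angle brackets denote averages over $[0,\pi]$, and a dot between vectors denotes the scalar product in the plane.

**Theorem 1.** *For every $F>0$ and $\alpha\in[0,1]$ there is exactly one Trojan orbit. It is analytic in $(F,\alpha)$. Among all antiperiodic curves it is a nondegenerate global minimizer of*
$$\mathcal A(w)=\big\langle\tfrac12|\dot w|^2+|w|^{-1}-F(\cos t,\alpha\sin t)\cdot w\big\rangle .$$

*Proof.* We use convexity in the squared coordinates, an idea familiar from sublinear elliptic equations [9]. Given a Trojan orbit, let $Q=r^{-3}$ and $h=-d^2/dt^2-Q$. Then
$$hx=F\cos t,\qquad hy=\alpha F\sin t.$$
Antiperiodic functions split into even and odd ones, and in each class the ground state of $h$ is positive on $(0,\pi/2)$. Pairing the two equations with these ground states shows that $h\ge0$. Its kernel is trivial for $\alpha>0$ and is spanned by $y$ for $\alpha=0$.

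The tangent inequality $|w|^{-1}\ge r^{-1}-\frac12Q(|w|^2-r^2)$ now gives
$$\mathcal A(w)-\mathcal A(z)\ge\tfrac12\langle(w-z)\cdot h(w-z)\rangle\ge0 .$$
Equality throughout requires $|w|=r$ and $h(w-z)=0$. Two Trojan orbits therefore have the same $x$ and $r$, so they coincide.

The second variation is
$$\mathcal L(\xi)=\langle\xi\cdot h\xi+3Q(z\cdot\xi)^2/r^2\rangle .\tag2$$
It vanishes on an antiperiodic $\xi$ only if $\xi=y\,\mathbf c$ with a constant vector satisfying $\mathbf c\cdot z\equiv0$. This forces $\xi=0$.

It remains to prove existence. The set of parameters that have a Trojan orbit contains the line $\alpha=1$. It is open by the implicit function theorem in the symmetric class, which also gives analyticity. Positivity persists because $x$ and $y$ are concave on $[0,\pi/2]$ and so have simple zeros at the endpoints.

To see that the set is closed, test $h\ge0$ on $\cos t$ and $\sin t$. This gives $\langle r^{-3}\rangle\le1$, and hence $\langle|\ddot z|\rangle\le1+F$. Antiperiodicity then bounds $z$ in $C^1$. The Lipschitz bound on $r$, together with $\langle r^{-3}\rangle\le1$, keeps $r$ uniformly away from zero. Along a convergent sequence of parameters, a subsequence of orbits thus converges to a collision-free solution. Its coordinates are nonnegative and concave on $[0,\pi/2]$, with $x(0)>0$ and $y(\pi/2)>0$. It is therefore a Trojan orbit. ∎

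For $\alpha>0$, the operator $h$ is positive on antiperiodic functions and negative on constants. The out-of-plane equation $\ddot\xi_3+Q\xi_3=0$ is therefore inside its first stability band. The linear threshold found below thus also applies to the three-dimensional atom when $\alpha>0$.

## III. Description of the Fourier method

Let $\zeta=e^{2it}$. For $f=\sum f_j\zeta^j$ we write $\|f\|=\sum|f_j|$ and $f^*(\zeta)=f(1/\zeta)$. The symbol $[d]$ stands for a quantity of modulus at most $d$.

We use the Earle–Hamilton theorem [10]: a holomorphic map that sends a bounded domain of a complex Banach space to a subset at positive distance from its boundary has a unique fixed point. The fixed point depends holomorphically on parameters. By uniqueness it is real when the data are real.

Write $z=ce^{it}(1+\eta)$ with $\eta_0=0$. Let $N,\tilde Q,\tilde M$ be the functions
$$\Phi=(1+\eta)^{-m}(1+\eta^*)^{-m'},\qquad (m,m')=(\tfrac12,\tfrac32),\ (\tfrac32,\tfrac32),\ (\tfrac12,\tfrac52),$$
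respectively. We take $q=N_0/c^3$ and $\varepsilon=\eta_{-1}$ as parameters. Equation (1) becomes
$$(2j+1)^2\eta_j=qN_j/N_0\qquad(j\ne0,-1),\tag3$$
$$F_+/c=1-q,\qquad F_-/c=\varepsilon-qN_{-1}/N_0.\tag4$$
With $\hat Q=\tilde Q/N_0$ and $\hat M=\tilde M/N_0$, the variational equation is
$$\ddot\xi=q\hat V\xi,\qquad \hat V\xi=\tfrac12\hat Q\xi+\tfrac32\zeta\hat M\bar\xi .\tag5$$

**Lemma 1.** *For complex $|q-\frac78|\le\frac18$ and $\delta=|\varepsilon|\le0.1$, Eq. (3) has a solution holomorphic in $(q,\varepsilon)$. Define*
$$k=-\eta_1/\varepsilon,\quad \nu=1-5k,\quad A=-\tfrac32(1-k)\varepsilon,\quad B=-\tfrac12(5-k)\varepsilon,\quad C=-\tfrac12\nu\varepsilon .$$
*Then*
$$k=\frac{3q}{18+q}+[0.0012],\quad N_0=1+[0.38\delta^2],\quad \frac{F_-}c=\varepsilon(1.255+[0.025]),\tag6$$
$$\hat Q_{\pm1}=A+[0.024\delta],\quad\hat M_1=B+[0.03\delta],\quad\hat M_{-1}=C+[0.012\delta],\tag7$$
$$\begin{gathered}\sum_{j\ge2}|\hat Q_j|\le2.1\delta^2,\qquad\sum_{j\ge2}|\hat M_j|\le5.5\delta^2,\\ \sum_{j\ge2}|\hat M_{-j}|\le0.74\delta^2,\qquad\sum_{j\ge2}\Big|\frac{\hat M_j}{j+1}-\hat Q_j\Big|\le1.1\delta^2,\end{gathered}\tag8$$
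$$\begin{aligned}\hat Q_0&=1+\tfrac32(1-k)^2\varepsilon^2+[0.025\delta^2],\\ \hat M_0&=1+\tfrac12(1-10k+k^2)\varepsilon^2+[0.022\delta^2].\end{aligned}\tag9$$

*Proof.* Put
$$\eta=\varepsilon v+\varepsilon^2w+\varepsilon^3\rho+\varepsilon^4\rho',\qquad v=\zeta^{-1}-k\zeta,\quad w=w_2\zeta^2+w_{-2}\zeta^{-2}.$$
Here $\rho$ contains the odd harmonics $|j|\ge3$, and $\rho'$ the even ones $|j|\ge4$. Consider the domain
$$|k-0.139|<0.022,\quad|w_2-0.06|<0.02,\quad|w_{-2}-0.02|<0.03,\quad\|\rho\|<0.2,\quad\|\rho'\|<0.3.$$
With these unknowns frozen, expand $\Phi=\sum\varepsilon^n\Phi^{(n)}$. The harmonics of $\Phi^{(n)}$ have the parity of $n$. Its norm is at most the coefficient of $\delta^n$ in
$$(1-1.161\delta-0.13\delta^2-0.2\delta^3-0.3\delta^4)^{-m-m'}.$$
Evaluating this majorant at $\pm0.1$ bounds the even and odd parts of the remainder $n\ge4$. The bounds are $14\delta^4$ and $24\delta^5$ for $N$. They are $38\delta^4$ and $73\delta^5$ for $\tilde Q$ and $\tilde M$.

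If $T_n$ denotes the Taylor term of degree $n$ of $\Phi$ in $(\eta,\eta^*)$, then
$$\Phi^{(1)}=T_1(v),\quad\Phi^{(2)}=T_1(w)+T_2(v),\quad\Phi^{(3)}=T_1(\rho)+T_2'(v)w+T_3(v).$$
Apart from $T_1(\rho)$, the harmonics are explicit polynomials. For example,
$$\tilde M^{(3)}_{-1}=-\tfrac1{16}(15-85k+345k^2-35k^3)+\tfrac14(35-5k)w_2+\tfrac14(5-3k)w_{-2}.$$
Expanding each polynomial about the center of the domain gives $N^{(2)}_0=[0.24]$ and the following table.

| | $N$ | $\tilde Q$ | $\tilde M$ |
|---|---|---|---|
| $\Phi^{(1)}_1$ | $-(3-k)/2$ | $-3(1-k)/2$ | $-(5-k)/2$ |
| $\Phi^{(1)}_{-1}$ | $-(1-3k)/2$ | $-3(1-k)/2$ | $-(1-5k)/2$ |
| $\Phi^{(2)}_2$ | $1.72+[0.08]$ | $1.48+[0.12]$ | $4.13+[0.12]$ |
| $\Phi^{(2)}_{-2}$ | $0.21+[0.06]$ | $1.48+[0.12]$ | $[0.2]$ |
| $\Phi^{(3)}_1$ | $[0.31]$ | $[1.44]$ | $[1.22]$ |
| $\Phi^{(3)}_{-1}$ | $[0.21]$ | $[1.44]$ | $[0.31]$ |
| $\sum_{j\ge3}\lvert\Phi^{(3)}_j\rvert$ | $[2.8]$ | $[2.2]$ | $[6.9]$ |
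| $\sum_{j\ge3}\lvert\Phi^{(3)}_{-j}\rvert$ | $[0.7]$ | $[2.2]$ | $[0.75]$ |

In particular $N_0=1+[0.38\delta^2]$. The equation for $j=1$ in (3) reads $(18+q)k=3q+[0.0223]$. Together with the other equations it defines a holomorphic map whose values satisfy
$$|k-0.139|\le0.0202,\quad|w_2-0.06|\le0.018,\quad|w_{-2}-0.02|\le0.026,\quad\|\rho\|\le0.16,\quad\|\rho'\|\le0.29.$$
The map therefore has a fixed point.

Equations (6)–(8) follow from the table and the remainder bounds. For $\tilde Q$ only half of each remainder falls on $j>0$, because $\tilde Q^*=\tilde Q$. For the last part of (6) we use $q(9-4q)/(18+q)=0.255+[0.015]$. Finally, (9) is the zeroth harmonic of
$$\hat Q(1+\eta)=\hat M(1+\eta^*)=N/N_0,$$
estimated with (7), (8) and $|\eta_j|\le0.08\delta^2$ for $|j|\ge2$. ∎

We now return to the physical parameters. If $|\beta(1-q)|\le0.122$, Eq. (6) and Rouché's theorem give a unique $\varepsilon(q,\beta)$ with $F_-=\beta F_+$. It is holomorphic and satisfies
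$$\delta\le|\beta(1-q)|/1.23.\tag{10}$$
Reversing the sign of $\beta$ amounts to the substitution $\zeta\to-\zeta$.

For real $q<1$ and $\beta\in[0,1]$, this solution is the Trojan orbit. Indeed, (3) gives $\sum|2j+1||\eta_j|<1$. Positivity of $x$ and $y$ follows from $|\cos nt|\le|n|\cos t$ and $|\sin nt|\le|n|\sin t$, valid for odd $n$ on $[0,\pi/2]$.

The orbit determines $q$. By Theorem 1, the continuous function $F=(1+\beta)c(1-q)$ is then injective in $q$ at fixed $\beta$. It tends to zero as $q\to1$. It exceeds $1/4$ when $q=3/4$ or $\beta(1-q)=0.122$, because $c>1.042$ for $q\le0.88$. Lemma 1 thus covers all $0<F\le1/4$, and $q$ decreases strictly with $F$.

## IV. Analytical results

### A. Threshold of linear stability

Floquet multipliers of (5) refer to the period $\pi$ in the rotating frame. A multiplier $e^{i\pi\omega}$ corresponds to a complexified solution in the laboratory frame with
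$$\xi(t+\pi)=-e^{i\pi\omega}\xi(t).\tag{11}$$

**Theorem 2.** *There is an analytic function $F_c(\alpha)<1/4$ on $[0,1]$ with the following properties.*

1. *For $0<F<F_c$ the Trojan orbit is linearly stable. Its multipliers are $e^{\pm i\pi\omega_1}$ and $e^{\pm i\pi\omega_2}$, with $0<\omega_2<\omega_1<1$.*
2. *At $F=F_c$ they merge into a double, nonreal pair.*
3. *For $F_c<F\le1/4$ no multiplier lies on the unit circle.*

*Moreover, with $\gamma=0.00836\ldots$,*
$$3^{4/3}(1+\alpha)F_c=1+[0.075\beta^2]=1+\gamma\beta^2+[0.084\beta^4].\tag{12}$$

The proof finds the multiple of $\hat V$ for which the second variation is a perfect square.

#### 1. Factorization of the second variation

We seek a number $\kappa$ and a symmetric $\pi$-periodic matrix $S$ such that
$$\dot S+S^2=\kappa\hat V.\tag{13}$$
Write
$$S\xi=is\,\xi-\tfrac{3i}4\kappa\,\zeta(1+u)\bar\xi,\qquad s^*=-s,\qquad\kappa=\frac8{9\chi},\qquad\chi=1-\lambda .$$
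For real Fourier coefficients, (13) is equivalent to
$$(j+1)u_j+s_j=a_j-\delta_{j0},\qquad u_j+u_{-j}-\tfrac92\chi^2js_j=b_j-\delta_{j0},\tag{14}$$
where $a=\hat M-su$ and $b=\chi\hat Q+\frac94\chi^2s^2-uu^*$.

We solve (14) on two parameter sets:

- (a) complex parameters with $|q-\frac89|\le0.009$ and $|\beta|\le1$;
- (b) real parameters with $0<F\le1/4$ and $0\le\alpha\le1$.

**Lemma 2.** *On (a) and (b), Eq. (14) has a solution analytic in $(q,\beta)$ with $|\lambda|\le0.0086$. The function $\lambda$ is even in $\beta$ and vanishes at $\beta=0$.*

*Proof.* Let $\Theta(\nu)=0.48-0.96\nu-3.7075\nu^2$. We first check that
$$|\varepsilon\nu|\le0.031,\qquad|\varepsilon^2\Theta|\le0.0017.\tag{15}$$
On (a), Eq. (6) gives $\nu=\frac5{17}+[0.013]$. On (b) with $q\ge0.88$, it gives $0.2\le\nu\le0.308$. Either bound implies (15). On (b) with $q=0.88-p$ and $p>0$, we have $F_-/c\le0.12-p$. Hence
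$$\delta\le0.1(1-8p),\qquad0.2\le\nu\le0.308+0.77p,\qquad|\Theta|\le0.17(1+8p)^2,$$
and (15) holds again.

Put $\tilde b=b_1+\frac92(\chi^2-1)s_1$. System (14) is the fixed-point equation of the map
$$u_0'=a_0-1,\quad s_1'=-a_{-1},\quad u_1'=\tfrac12(a_1+a_{-1}),\quad u_{-1}'=\tilde b-\tfrac12a_1-5a_{-1},$$
$$s_j'=\frac1{D_j}\Big(\frac{a_j}{j+1}-\frac{a_{-j}}{j-1}-b_j\Big),\quad u_j'=\frac{a_j-s_j'}{j+1},\quad u_{-j}'=-\frac{a_{-j}+s_j'}{j-1}\quad(j\ge2),$$
$$\lambda'\hat Q_0=\hat Q_0-2\hat M_0+1+\Psi(\tilde b,a_1,a_{-1})+R.\tag{16}$$
Here $D_j=\frac92\chi^2j+2j/(j^2-1)$, and
$$\Psi(A,B,C)=-A^2-\tfrac12B^2+AB+8AC-\tfrac72BC-\tfrac{75}4C^2,$$
$$R=-u_0^2-\tfrac92(\chi^2-1)s_1^2+\sum_{j\ge2}\big(2s_j(u_{-j}-u_j)-u_j^2-u_{-j}^2-\tfrac92\chi^2s_j^2\big).$$
Equation (16) comes from the two equations with $j=0$. Its term $\Psi$ equals $2s_1'(u_{-1}'-u_1')-u_1'^2-u_{-1}'^2-\frac92s_1'^2$.

Let $\Sigma$, $U_+$ and $U_-$ be the sums of $|s_j|$, $|u_j|$ and $|u_{-j}|$ over $j\ge2$. We claim the following bounds.

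| | $\lvert\lambda\rvert$ | $\lvert u_0\rvert$ | $\lvert s_1\rvert$ | $\lvert u_1\rvert$ | $\lvert u_{-1}\rvert$ | $\Sigma$ | $U_+$ | $U_-$ |
|---|---|---|---|---|---|---|---|---|
| domain, $<$ | .009 | .009 | .019 | .137 | .1 | .006 | .023 | .02 |
| image, $\le$ | .0086 | .008 | .0182 | .1361 | .0995 | .0057 | .0226 | .0193 |

On the domain, $\|u\|\le0.289$, $\|s\|\le0.05$ and $|D_j|>10$. The low harmonics of the products obey
$$\begin{aligned}
|(su)_{-1}|&\le.019(.009+.02)+.006(.137+.02)<.0015,\\
|(su)_1|&\le.019(.009+.023)+.006(.1+.023)<.0014,\\
|(su)_0|&\le.019(.237)+.006(.043)<.0048,\\
|(uu^*)_1|&\le.009(.237)+.137(.023)+.1(.02)+.023^2+.02^2<.0083,
\end{aligned}$$
and $|(s^2)_1|<.00023$. With (7), these give
$$\tilde b=A+[.014],\qquad a_1=B+[.0044],\qquad a_{-1}=C+[.0027].\tag{17}$$
We also have $\frac12(B+C)=A$, $A-\frac12B-5C=\frac94\varepsilon\nu$ and $|\hat M_0-1|\le.0032$. This proves the bounds on $u_0'$, $s_1'$ and $u_{\pm1}'$.

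Summing over $j\ge2$, we find
$$\begin{aligned}
\sum|(su)_j|&\le.019(.183)+.012(.289)<.007,\\
\sum|(su)_{-j}|&\le.019(.14)+.012(.289)<.0062,\\
\sum|b_j-\chi\hat Q_j|&\le.0137+.289(.043)+\tfrac98|\chi|^2(.05)^2<.029.
\end{aligned}$$
By (8),
$$10\Sigma'\le.011+.0002+.007/3+.0136+.029,\qquad3U_+'\le.062+\Sigma',\qquad U_-'\le.0136+\Sigma'.$$
These give the last three entries.

For $\lambda'$, substitution of (9) gives
$$\hat Q_0-2\hat M_0+1+\Psi(A,B,C)=\varepsilon^2\Theta+[.0007].$$
The gradient of $\Psi$ at $(A,B,C)$ is $\varepsilon(-3.5\nu,\ 1.2+1.55\nu,\ 16.7\nu-1.2)$. By (15) and $\nu=0.305+[0.11]$, its components are bounded by $.109$, $.169$ and $.43$. The errors (17) thus change $\Psi$ by at most $.0042$, quadratic terms included. Since $|R|\le.0018$ and $|\hat Q_0|\ge.988$,
$$|\lambda'|\le(.0017+.0007+.0042+.0018)/.988<.0086.$$
The Earle–Hamilton theorem applies. At $\beta=0$ the fixed point is zero. Evenness follows from uniqueness and the substitution $\zeta\to-\zeta$. ∎

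For real parameters and any $\xi$ satisfying (11) with real $\omega$, integration by parts in (2) now gives
$$\mathcal L(\xi)=\frac q\kappa\langle|\dot\xi-S\xi|^2\rangle+\Big(1-\frac q\kappa\Big)\langle|\dot\xi|^2\rangle .\tag{18}$$

#### 2. Absence of parametric resonance

Theorem 1 gives $\mathcal L>0$ at $\omega=0$. We need the same at $\omega=1$.

**Lemma 3.** *For $0.88\le q<1$ and $0\le\beta\le1$, the form $\mathcal L$ is positive definite on $\pi$-periodic functions.*

*Proof.* Write $\xi=\sum\xi_j\zeta^j$. The real and imaginary parts of the coefficients decouple, and $2\mathcal L/q$ has the matrices
$$K^\pm_{jl}=\frac{8j^2}q\delta_{jl}+\hat Q_{j-l}\pm3\hat M_{j+l-1}.$$
Pointwise $|\hat M|=\hat Q\le1.35$. The block $j,l\notin\{0,1\}$ is therefore bounded below by $\operatorname{diag}(8j^2-2.7)$.

By (7) and (8), the couplings of the indices $0$ and $1$ to $j=-1$ are at most $1.58\delta$ and $0.71\delta$. Their summed couplings to $|j|\ge2$ are at most $9.8\delta$ and $3.7\delta$. Eliminating the block thus changes $K_{00}$, $K_{11}$ and $K_{01}$ by at most $3.8\delta^2$, $0.6\delta^2$ and $1.5\delta^2$.

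By (10), $8/q>8+9.84\delta$. With (7), (9) and $0.2\le\nu\le0.308$, the reduced $2\times2$ matrices satisfy
$$K^+_{00}\ge1-0.79\delta,\qquad K^+_{11}>9+2.4\delta,\qquad|K^+_{01}|\le3-1.08\delta,$$
$$K^-_{00}\ge1-0.02\delta,\qquad K^-_{11}>9+16.9\delta,\qquad|K^-_{01}|\le3+1.48\delta.$$
Both are positive definite for $0\le\delta\le0.1$. ∎

#### 3. Proof of Theorem 2

Lemma 2 gives $|\kappa-\frac89|<0.0078$. By Rouché's theorem, $q-\kappa$ has exactly one zero $q_c(\beta)$ in the disc (a). This zero is simple, holomorphic, even in $\beta$, and real for real $\beta$. On (b), the difference $q-\kappa$ therefore has the sign of $q-q_c$.

Let $F_c$ be the corresponding amplitude. Equation (4) gives
$$3^{4/3}\,2F_+=N_0^{1/3}(1-9\lambda)(1-\lambda)^{-2/3}=1+[0.075]$$
on $|\beta|\le1$. In particular $F_c<1/4$. Schwarz's lemma in the variable $\beta^2$ gives the first estimate in (12).

At $\beta=0$ we have $q_c=8/9$ and $k=12/85$. Expanding (4), (16) and $N_0$ there yields
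$$\varepsilon=\tfrac{85}{961}\beta+O(\beta^3),\quad\lambda=\Theta(\tfrac5{17})\varepsilon^2+O(\beta^4),\quad N_0=1+\tfrac{3747}{28900}\varepsilon^2+O(\beta^4).$$
Hence
$$\gamma=\tfrac13\big(\tfrac{85}{961}\big)^2\big(\tfrac{3747}{28900}-25\,\Theta(\tfrac5{17})\big)=0.00836\ldots$$
A second application of Schwarz's lemma completes (12).

Suppose $F_c<F\le1/4$, so that $q<\kappa$. A solution of (5) with a unimodular multiplier has $\mathcal L=0$, so it is constant by (18). It must vanish, because $q\hat V$ has eigenvalues $2Q$ and $-Q$. This proves statement 3.

Suppose $F\le F_c$. The system $\dot\xi=S\xi$ has a real monodromy matrix of determinant one, since $s_0=0$. It has no eigenvalue $\pm1$, for (18) would then contradict Theorem 1 or Lemma 3. At $\alpha=1$ its eigenvalues are $-e^{\pm i\pi\sqrt5/3}$. By continuity they are unimodular and nonreal throughout the connected region $0<F\le F_c(\alpha)$.

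At $F=F_c$, the solutions of this system span an invariant Lagrangian plane of (5). The other two multipliers are the reciprocals of those on the plane. This proves statement 2.

For $F<F_c$, a Floquet solution of $\dot\xi=S\xi$ makes (18) negative. The lowest eigenvalue of $\mathcal L$ under (11) is thus negative for some $\omega\in(0,1)$, while it is positive at $\omega=0$ and $\omega=1$. It has two distinct zeros in between. Together with their conjugates, these give all four multipliers. ∎

### B. Escape probability near the Trojan orbit

Take initial conditions uniformly in a phase space ball of radius $d$ about the Trojan orbit. Consider the fraction that at some later time are farther than $d_0$ from the orbit. We define $P_{\rm esc}$ as its limit when first $d\to0$ and then $d_0\to0$. This is a local, infinite-time counterpart of the fraction counted in Ref. [2].

**Theorem 3.** *For every $\alpha\in[0,1]$, $P_{\rm esc}=1$ when $F_c<F\le1/4$. For all but finitely many $\alpha$, the following also hold.*

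1. *There is $F_r\in(0,F_c)$ at which $\omega_1=2\omega_2$ and $P_{\rm esc}=1$. The orbit is then linearly stable but Lyapunov unstable.*
2. *$P_{\rm esc}=0$ for all $F\in(0,F_c)$ outside a set with no accumulation point in that interval.*

Above $F_c$, the trajectories that stay near the orbit lie on its stable manifold, which has measure zero. This proves the first assertion. The others are proved in three steps.

#### 1. The resonance curve

In the stable region, a linear Floquet transformation brings the quadratic Hamiltonian to $\pm(\omega_1I_1-\omega_2I_2)$, with $I_j=|Z_j|^2$. The two signs are opposite at $\alpha=1$, where the zero-velocity surface has a maximum. They cannot change while the multipliers stay distinct.

Let $g$ be the time average of the coefficient of $Z_1Z_2^2$ in the cubic Hamiltonian. The functions
$$\Delta=\omega_1-2\omega_2,\qquad\Gamma=|g|^2(3\omega_2-1)(5\omega_2-2)$$
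are real analytic in $(F,\alpha)$. As $F\to0$ the orbit tends to the Kepler circle, so $(\omega_1,\omega_2)\to(1,0)$. At $F_c$ the frequencies are equal and positive. The set $\Delta=0$ is therefore a compact subset of the stable region.

At $\alpha=1$ the frequencies solve [3]
$$\omega^4-(2-q)\omega^2+(1+2q)(1-q)=0.$$
The condition $\Delta=0$ becomes $54q^2-41q-9=0$. It has one admissible root, $q=(41+5\sqrt{145})/108$, which is simple and corresponds to $F\approx0.064$.

In the radial and tangential displacements $(X,Y)$, the modes there are $(\cos\phi_j,-h_j\sin\phi_j)$, with $h_j=(\omega_j^2+1+2q)/(2\omega_j)$. The cubic potential is $c^{-4}(X^3-\frac32XY^2)$. Its harmonic $\cos(\phi_1-2\phi_2)$ is proportional to
$$2+h_2^2-2h_1h_2=2-\tfrac34(\omega_2^2+1+2q)<0.$$
Hence $\Gamma\ne0$ at this point.

We continue from it as in analytic global bifurcation theory [11]. Near each non-isolated point, the zero set of a nonzero analytic function of two variables is a finite union of analytically parametrized arcs through that point. Follow the arc from $\alpha=1$ into the strip, staying on the same analytic arc at each singular point.

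The resulting path retraces no segment, and by compactness it has finitely many. It must therefore reach the boundary of the strip. It cannot return to $\alpha=1$, where only one arc enters. So it reaches $\alpha=0$ and meets every polarization. Along it $\Gamma$ is analytic and not identically zero, so it has finitely many zeros. We discard their values of $\alpha$. Each remaining $\alpha$ has an amplitude $F_r$ with $\Delta=0$ and $\Gamma\neq0$.

#### 2. Escape at resonance

The mechanism is the one found by Markeev for the triangular libration points [12]. We need it in a form that measures the escaping set.

At $F_r$ we have $\omega_2<\frac12$ and $\omega_2\ne\frac13,\frac25$. The only resonant cubic terms are thus $Z_1Z_2^2$ and its conjugate. We remove the other cubic terms and the linear rotation, and rescale by constants. This gives
$$\dot Z_1=\bar Z_2^2+O(\varrho^3),\qquad\dot Z_2=2\bar Z_1\bar Z_2+O(\varrho^3),\qquad\varrho^2=I_1+I_2,\tag{19}$$
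uniformly in time.

Let $W=Z_1Z_2^2$ and $\mu=\operatorname{Re}W/\varrho^3$. Without the remainders,
$$\dot W=I_2^2+4I_1I_2\ge\varrho|W|,\qquad\dot\varrho=3\mu\varrho^2,\qquad\dot\mu\ge\varrho(|\mu|-9\mu^2).\tag{20}$$
The remainders add $O(\varrho^3)$ to $\dot\varrho$ and $O(\varrho^2)$ to $\dot\mu$. In a fixed small neighborhood, the cone $\mu\ge1/10$ is therefore forward invariant for the full system. Every trajectory in the cone leaves that neighborhood.

Almost every truncated trajectory enters the interior of this cone. Indeed, $\operatorname{Im}W$ is conserved. If it is nonzero, then $\dot W\ge|\operatorname{Im}W|^{4/3}$, so $\mu$ becomes positive, and $\varrho$ does not grow before then. While $0<\mu\le1/10$, Eq. (20) gives $\dot\mu\ge\varrho\mu/10$ and $d\ln\mu/d\ln\varrho\ge1/3$. Thus $\mu$ crosses $1/10$ at a finite time and a finite radius.

Under the scaling $Z=d\,Z'$, $t=t'/d$, the remainders in (19) become $O(d)$ on bounded sets. For almost every scaled initial point, the true trajectory therefore enters the cone once $d$ is small enough. Dominated convergence gives $P_{\rm esc}=1$.

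#### 3. Invariant tori away from resonance

We use the KAM theorem in the following form [13]. Suppose an elliptic fixed point of an analytic symplectic map has no resonance of order at most four, and its Birkhoff twist matrix is invertible. Then the invariant tori in any neighborhood have Lebesgue density one at the point.

Fix one of the retained values of $\alpha$. Suppose a resonance $n_1\omega_1+n_2\omega_2\in2\mathbb Z$ of order at most four held for all $F$. The limit $F\to0$ shows that $n_1$ is even and that $n_2\omega_2=n_1(1-\omega_1)$. This leaves $\pm(n_1,n_2)=(2,1)$ or $(2,2)$. At $F_r$ these would give $\omega_2=\frac25$ or $\frac13$, which is excluded. By analyticity, the resonant amplitudes have no accumulation point in $(0,F_c)$.

The twist determinant is meromorphic in $F$. Near $F_r$, eliminating $gZ_1Z_2^2$ and its conjugate contributes
$$\pm\frac{|g|^2}\Delta\,(I_2^2+4I_1I_2)$$
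to the normal form, while all other twist terms stay bounded. The determinant is therefore $-16|g|^4\Delta^{-2}+O(|\Delta|^{-1})$, and it is not identically zero. Its zeros also have no accumulation point in $(0,F_c)$. At every other amplitude the KAM theorem gives $P_{\rm esc}=0$. This completes the proof of Theorem 3. ∎

## V. Conclusions

The Lagrange maximum survives at every amplitude and polarization as a unique Trojan orbit. Its threshold is governed mainly by the co-rotating amplitude $F_+$, as a rotating-wave argument would suggest. Equation (12) bounds the error of that argument even for linear polarization, where the two rotating components are equally strong. For the polarizations plotted in Ref. [2] it gives the following values.

| $\alpha$ | $F_c$ from Eq. (12) | Amplitude at which the FLI island is gone [2] |
|---|---|---|
| $1$ | $0.11556\ldots$ (known [3]) | $0.15$ |
| $0.6$ | $0.1445\pm0.0001$ | $0.17$ |
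| $0$ | between $0.213$ and $0.249$ | $0.2$ |

The ordering agrees with the FLI plots, but the two columns measure different things. The plots record finite-time behavior on a two-dimensional slice of initial conditions. At $\alpha=0$ and $F=0.2$, the island has vanished from that slice although the orbit is still linearly stable. At $\alpha=0.6$ and $F=0.15$, an island is visible although the orbit is already unstable.

Theorem 3 shows that raising the field can restore trapping, since $P_{\rm esc}$ passes from zero to one and back to zero across $F_r$. It also shows that the elliptic family of Ref. [7], continued to finite amplitude, contains Lyapunov unstable members.

Escape here means leaving a neighborhood of the orbit. We have not proved subsequent ionization, nor identified $F_r$ with particular maxima of the numerical yield curves. In-plane stability for $F>1/4$ and the effect of a magnetic field are not treated.

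## References

[1] M. R. W. Bellermann, P. M. Koch and D. Richards, Phys. Rev. Lett. **78**, 3840 (1997).

[2] E. Shchekinova, C. Chandre and T. Uzer, *Phase space structures and ionization dynamics of hydrogen atom in elliptically polarized microwaves*, arXiv:nlin/0608056 (2006).

[3] I. Bialynicki-Birula, M. Kaliński and J. H. Eberly, Phys. Rev. Lett. **73**, 1777 (1994).

[4] K. Sacha and J. Zakrzewski, *H atom in elliptically polarized microwaves: Semiclassical versus quantum resonant dynamics*, arXiv:chao-dyn/9810004 (1998).

[5] A. Buchleitner, D. Delande and J. Zakrzewski, Phys. Rep. **368**, 409 (2002).

[6] A. Fonda, R. Toader and P. J. Torres, Celest. Mech. Dyn. Astron. **113**, 335 (2012).

[7] A. Boscaggin and R. Ortega, *Periodic solutions of a perturbed Kepler problem in the plane: from existence to stability*, J. Differential Equations **261**, 2528 (2016); arXiv:1703.07857.

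[8] A. Boscaggin, W. Dambrosio and D. Papini, Proc. Amer. Math. Soc. **148**, 301 (2020).

[9] H. Brezis and L. Oswald, Nonlinear Anal. **10**, 55 (1986).

[10] C. J. Earle and R. S. Hamilton, Proc. Sympos. Pure Math. **16**, 61 (1970).

[11] B. Buffoni and J. Toland, *Analytic Theory of Global Bifurcation* (Princeton University Press, 2003).

[12] A. P. Markeev, *Libration Points in Celestial Mechanics and Cosmodynamics* (Nauka, Moscow, 1978).

[13] V. I. Arnold, *Mathematical Methods of Classical Mechanics*, 2nd ed. (Springer, 1989), Appendix 8; J. Pöschel, Comm. Pure Appl. Math. **35**, 653 (1982).
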